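\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Democracy and weak cotype]{Lower democracy of unconditional systems
characterizes weak cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space has weak cotype $q$, $2\le q<\infty$, if and only
if the sum of any $N$ unit vectors forming an unconditional system has norm at
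least of order $N^{1/q}$. It is enough to test the systems whose suppression
constant is below one fixed $\la>1$. For $q=2$ this shows that property lower
(H) implies weak cotype 2, and answers a question recorded by Casazza and
Nielsen. As a consequence, a space is weak Hilbert if and only if it and its
dual have Pisier's property (H). The proof turns democracy bounds into Lorentz
space embeddings, and removes the resulting logarithm by means of random blocks.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\X$ be a real Banach space. By a \textbf{system} we mean a finite linearly
independent family $\cB=\{x_j\}_{j=1}^N$ in $\X$, and we call it normalized if
$\|x_j\|=1$ for all $j$. Its suppression constant is
\[
K(\cB):=\max_{A\subset\{1,\dots,N\}}\|P_A\|,\qquad\text{where}\quad
P_A\Big(\sum_{j=1}^Na_jx_j\Big)=\sum_{j\in A}a_jx_j .
\]
For $\la\ge1$, the \textbf{lower and upper democracy functions of the space} are
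\[
d_\la(N):=\inf\Big\|\sum_{j=1}^Nx_j\Big\|\qquad\text{and}\qquad
D_\la(N):=\sup\Big\|\sum_{j=1}^Nx_j\Big\|,
\]
both taken over the normalized systems of length $N$ with $K(\cB)\le\la$ (and
$\inf\emptyset=\infty$). The space has property \textbf{lower (H)} if
$\inf_Nd_\la(N)/\sqrt N>0$ for every $\la$, and \textbf{upper (H)} if
$\sup_ND_\la(N)/\sqrt N<\infty$ for every $\la$. Together they form
\textbf{property (H)}, introduced by Pisier \cite{P1}.

For an operator $u:\ell_2^n\to\X$ put
\[
a_k(u):=\min_{\codim F<k}\|u|_F\|,\qquad
\ell(u):=\Big(\EE\Big\|\sum_{j=1}^ng_j\,ue_j\Big\|^2\Big)^{1/2},
\]
with independent standard Gaussian variables $g_j$. The space has \textbf{weak
cotype $q$}, $2\le q<\infty$, if there is a constant $C$ such that
\[
k^{1/q}a_k(u)\le C\,\ell(u)\qquad\text{for all $k$, $n$ and }u:\ell_2^n\to\X .
\]
The least $C$ is denoted by $wC_q(\X)$. Milman and Pisier \cite{MiP} showed that
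weak cotype 2 holds exactly when all finite dimensional subspaces have uniformly
Euclidean sections of proportional dimension, and exactly when their volume
ratios are bounded. For $q>2$, weak cotype $q$ amounts to the cotype $q$
inequality for vectors of equal norm \cite{Mas}. A space has \textbf{weak type
2} if and only if it does not contain $\ell_1^N$ uniformly and its dual has weak
cotype 2. It is \textbf{weak Hilbert} if it has weak type 2 and weak cotype 2;
see \cite[Chapters 10--12]{P2}.

Weak cotype 2 implies lower (H), and weak type 2 implies upper (H). Casazza and
Nielsen list these two facts in \cite[Proposition 1.8]{CN} and record their
converses as open questions. For Banach lattices, Nielsen and Tomczak-Jaegermann
\cite{NT} proved that (H) is equivalent to being weak Hilbert. In a general
space the difficulty is that the hypothesis concerns only unconditional systems,
and these have to be found. The Maurey--Pisier theorem \cite{MaP} finds enough
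of them to deduce cotype $r$ for every $r>2$ from lower (H), but it gives no
information at the endpoint. We settle the first question, and its analogue for
every exponent.

\begin{theorem}\label{main}
Let $\X$ be a Banach space and $2\le q<\infty$. The following conditions are
equivalent.
\begin{enumerate}
\item[(i)] $\X$ has weak cotype $q$.
\item[(ii)] $\inf_N N^{-1/q}d_\la(N)>0$ for every $\la\ge1$.
\item[(iii)] There exist $\la>1$ and $\alpha>0$ such that
\begin{equation}\label{L}
d_\la(N)\ge\alpha N^{1/q},\qquad N=1,2,\dots
\end{equation}
\end{enumerate}
Under \eqref{L}, $wC_q(\X)$ is bounded by a constant depending only on $q$,
$\la$ and $\alpha$. In particular, lower (H) is equivalent to weak cotype 2.
\end{theorem}

Two remarks put this in context. First, the theorem is an endpoint form of the
cotype part of the Maurey--Pisier theorem. Any failure of weak cotype $q$,
however slow, is visible on systems with suppression constant close to 1. No
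basis, lattice structure or $K$-convexity is assumed.

Second, the closest results we know for general spaces are due to Talagrand and
Junge. Talagrand \cite{T2} proved that for $q>2$ cotype $q$ follows from the
inequality $(\sum\|x_j\|^q)^{1/q}\le C\max_\pm\|\sum\pm x_j\|$. Junge \cite{J}
obtained a characterization of the same kind for weak cotype $q$, including
$q=2$. Their hypotheses are imposed on \emph{all} finite families of vectors.

The next result describes weak Hilbert spaces by democracy alone, or
equivalently by the greedy algorithm. The Lebesgue constant $\mathbf L(\cB)$ is
the least $L$ with $\|x-G_Nx\|\le L\,\sigma_N(x)$ for all $N$ and all $x$ in the
span of $\cB$. Here $G_Nx$ keeps $N$ coefficients of $x$ of largest modulus, and
$\sigma_N(x)$ is the error of best $N$-term approximation.

\begin{theorem}\label{wH}
For an infinite dimensional Banach space $\X$ the following conditions are
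equivalent.
\begin{enumerate}
\item[(i)] $\X$ is a weak Hilbert space.
\item[(ii)] $\X$ and $\X^*$ have property (H).
\item[(iii)] For every $\la$, the constants $\mathbf L(\cB)$ are bounded over
the normalized systems $\cB$ in $\X$ or in $\X^*$ with $K(\cB)\le\la$.
\end{enumerate}
\end{theorem}

Our starting point is the method of Bern\'a, Blasco, Garrig\'os, Hern\'andez and
Oikhberg \cite[Theorems 1.2 and 1.3]{BBGHO}. Bounds for sums with coefficients
$\pm1$ place a norm between a Lorentz and a Marcinkiewicz norm, and when the
bounds match, these two norms differ on $M$ coordinates by a factor $\ln M$. We
apply this to a family of $n$ vectors which is nearly extremal for the weak
cotype constant $\Gamma$ of a finite dimensional subspace. The embeddings then
show that $M$ of these vectors can be grouped into an unconditional system of
blocks whose length is a power of $\Gamma\ln M$. Doing this twice takes us from
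length $n$ to a power of $\Gamma\ln\ln n$. On the other hand, a random subfamily
of length $c\ln n$ is already unconditional. The gap left between these ranges
is at most a power of $\Gamma$, and cotype $r$, with $r$ close to $q$, crosses
it at the cost $\Gamma^{1/2}$. The outcome is $\Gamma\le C\,\Gamma^{1/2}$.

The use of concentration to build unconditional blocks goes back to Maurey
\cite{Mau} and to Amir and Milman \cite{AM}. Proposition \ref{long} is a variant
of a theorem of Gowers \cite{G} on sequences equivalent to the basis of
$\ell_q^n$. We prove it in full because the polynomial dependence on the
constants is essential here. The first two steps of \S\ref{qbig} follow ideas
from \cite{T2} and \cite{GZ}.

Section \ref{prelim} contains the embeddings and the other tools. The extremal
families are constructed in Section \ref{extremal}, and Theorem \ref{main} is
proved in Section \ref{proof}. Section \ref{cors} derives Theorem \ref{wH} and
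further consequences, and Section \ref{examples} gives two examples on the
limits of the statement.

\section{Preliminaries}\label{prelim}

\subsection{Conventions and classical results}
We write $|a|_q$ for the $\ell_q$ norm of a scalar sequence, and $(a_s^*)$ for
the non-increasing rearrangement of $(|a_i|)$. For vectors $x_i$ and signs
$\e_i$ we put $\one_{\e A}=\sum_{i\in A}\e_ix_i$. Under an expectation the signs
are independent and uniform. Kahane's inequality and the contraction principle
are used without comment. We also need the following results.

\begin{enumerate}
\item[(A)] An infinite dimensional space contains almost isometric copies of
$\ell_s^N$ for all $N$, where $s\in[2,\infty]$ is the infimum of its cotype
exponents \cite{MaP}.
\item[(B)] In any space, $\EE\|\sum\e_juh_j\|\le\sqrt{\pi/2}\,\ell(u)$ for
orthonormal $h_j$. In a space of cotype $r<\infty$ one has
$\ell(u)\le C\,\EE\|\sum\e_jue_j\|$, where $C$ depends only on $r$ and the
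cotype constant \cite{MaP}, \cite[Chapters 4 and 9]{LT}.
\item[(C)] If $F$ is convex and $b$-Lipschitz on $\ell_2^n$, then
$\PP(|F(\e)-\EE F|>t)\le Ce^{-t^2/(Cb^2)}$ with an absolute constant $C$
\cite{T1}.
\end{enumerate}

From here to the end of \S\ref{conclusion}, \emph{we assume that $\X$ satisfies
\eqref{L}}. We fix
\[
\tau=\tfrac12(1-\la^{-1}),\qquad\text{so that}\qquad
\frac{1+\tau}{1-\tau}\le\frac1{1-2\tau}=\la .
\]
All constants, including those implicit in $\lesssim$ and $\gtrsim$, depend only
on $q$, $\la$ and $\alpha$.

\subsection{Democracy and embeddings}
The next two lemmas are the finite forms that we need of the embeddings in
\cite{BBGHO}.

\begin{lemma}\label{embed}
Let $x_1,\dots,x_n\in\X$ and $M\le n$. Suppose that, whenever $|A|\le M$,
\[
\max_\e\|\one_{\e A}\|\le U|A|^{1/q}\qquad\text{and}\qquad
\EE\|\one_{\e A}\|\ge U^{-1}|A|^{1/q}.
\]
If $\La\ge U\ln(eM)$, then every $a\in\R^n$ with at most $M$ nonzero entries
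satisfies
\begin{equation}\label{sandwich}
\Big\|\sum a_ix_i\Big\|\le\La|a|_q\qquad\text{and}\qquad
\EE\Big\|\sum\e_ia_ix_i\Big\|\ge\La^{-1}|a|_q .
\end{equation}
\end{lemma}

\begin{proof}
Let $A_1\subset A_2\subset\cdots$ be such that $A_s$ indexes $s$ entries of $a$
of largest modulus, and let $\eta_i$ be the sign of $a_i$. Then
$\sum a_ix_i=\sum_{s\le M}(a_s^*-a^*_{s+1})\one_{\eta A_s}$. Summation by parts
and the bound $a_s^*s^{1/q}\le|a|_q$ give
\[
\Big\|\sum a_ix_i\Big\|\le U\sum_{s\le M}a_s^*\big(s^{1/q}-(s-1)^{1/q}\big)
\le U\sum_{s\le M}\frac{a_s^*s^{1/q}}s\le U\ln(eM)|a|_q .
\]
Next, $R:=\EE\|\sum\e_ia_ix_i\|\ge a_s^*\,\EE\|\one_{\e A_s}\|$, so
$a_s^*\le URs^{-1/q}$ for $s\le M$. Hence $|a|_q^q\le(UR)^q\ln(eM)$.
\end{proof}

We say that $y_1,\dots,y_k\in\X$ \emph{model} a norm $\tri{\cdot}$ on $\R^k$ if
\[
(1-\tau)\tri a\le\Big\|\sum a_jy_j\Big\|\le(1+\tau)\tri a,\qquad a\in\R^k .
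\]

\begin{lemma}\label{model}
If a norm $\tri\cdot$ on $\R^k$ is invariant under changes of sign and is
modelled by vectors of $\X$, then
\[
\sum_{j=1}^k\tri{e_j}\lesssim k^{1-1/q}\,\tri{e_1+\dots+e_k}.
\]
\end{lemma}

\begin{proof}
The modelling vectors $y_j$ form a system with suppression constant at most
$(1+\tau)/(1-\tau)\le\la$. By convexity, multipliers with values in $[0,1]$ act
on this system with norm at most $\la$. Order the vectors so that
$\|y_1\|\ge\dots\ge\|y_k\|$. By \eqref{L},
\[
\alpha s^{1/q}\|y_s\|\le\Big\|\sum_{j\le s}\frac{\|y_s\|}{\|y_j\|}\,y_j\Big\|
\le\la\Big\|\sum_{j=1}^ky_j\Big\|,\qquad s\le k .
\]
Now use $\sum_{s\le k}s^{-1/q}\le2k^{1-1/q}$.
\end{proof}

\subsection{Cotype}
The following is a standard uniform consequence of (A).

\begin{lemma}\label{cotype}
The space $\X$ has cotype $r:=42q/41$, with constant $\lesssim1$.
\end{lemma}

\begin{proof}
Put $\rho=(q+r)/2$, and let $\gamma_k(\X)$ be the least constant in
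\[
\Big(\sum_{j\le k}\|y_j\|^2\Big)^{1/2}\le
\gamma_k\Big(\EE\Big\|\sum_{j\le k}\e_jy_j\Big\|^2\Big)^{1/2}.
\]
This sequence is non-decreasing, and $\gamma_{kl}\le\gamma_k\gamma_l$. We claim
that there is $k_0=k_0(q,\la,\alpha)$ such that $\gamma_k(\X)\le k^{1/2-1/\rho}$
for some $k\in[2,k_0]$.

Otherwise there are spaces $\X_i$ satisfying \eqref{L} with
$\gamma_k(\X_i)>k^{1/2-1/\rho}$ for $2\le k\le i$. Their ultraproduct along a
free ultrafilter has $\gamma_k\ge k^{1/2-1/\rho}$ for all $k$, so it has no
cotype smaller than $\rho$. By (A) there is $s\ge\rho$ such that each $\ell_s^N$
embeds, with distortion as close to 1 as we wish, into some $\X_i$. Since
$\la>1$ and $s>q$, this contradicts \eqref{L} for large $N$.

The claim and submultiplicativity give $\gamma_N(\X)\le(k_0N)^{1/2-1/\rho}$ for
all $N$. If $\|y_1\|\ge\|y_2\|\ge\cdots$, it follows that
$\|y_N\|\lesssim N^{-1/\rho}\,\EE\|\sum_j\e_jy_j\|$. Summing the $r$-th powers
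finishes the proof.
\end{proof}

\begin{lemma}\label{equal}
Let $E\subset\X$ be a subspace with $\Gamma=wC_q(E)<\infty$, and let
$y_1,\dots,y_s\in E$ have norm at least $1$. Then
\[
\Gamma\;\EE\Big\|\sum_{j=1}^s\e_jy_j\Big\|\gtrsim
\begin{cases}s^{1/2}/\ln(es)&\text{if }q=2,\\ s^{1/q}&\text{if }q>2.\end{cases}
\]
\end{lemma}

\begin{proof}
Define $u:\ell_2^s\to E$ by $ue_j=y_j$, and let $2^t\le s<2^{t+1}$. For
$0\le l\le t$ choose $G_l\subset\ell_2^s$ with $\codim G_l<2^l$ and
$\|u|_{G_l}\|\le\Gamma\ell(u)2^{-l/q}$. Set $F_l=G_0\cap\dots\cap G_l$ and
$F_{t+1}=\{0\}$. The orthogonal projections $Q_l$ onto $F_l\ominus F_{l+1}$ add
up to the identity, and $Q_l$ has rank at most $2^{l+2}$. Therefore
\[
\sqrt s\le\sum_{l=0}^t\Big(\sum_j\|uQ_le_j\|^2\Big)^{1/2}
\le2\,\Gamma\ell(u)\sum_{l=0}^t2^{l(1/2-1/q)} .
\]
The result follows from (B) and Lemma \ref{cotype}.
\end{proof}

\subsection{Random sums}\label{random}
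Given unit vectors $x_1,\dots,x_n\in\X$, let $\pi$ be a uniform random
permutation of $\{1,\dots,n\}$, independent of the signs. We put
\[
\xi_i=\e_ix_{\pi(i)},\qquad\varphi(m)=\EE\|\xi_1+\dots+\xi_m\|,\qquad
\psi(m)=m^{-1/q}\varphi(m).
\]
The function $\varphi$ is non-decreasing and subadditive, and $\varphi(1)=1$.
For $1\le m\le M\le n$ let $k=\lfloor M/m\rfloor$, and consider the blocks
\begin{equation}\label{blocks}
y_j=\sum_{i\in I_j}\xi_i,\qquad I_j=\{(j-1)m+1,\dots,jm\},\qquad j\le k .
\end{equation}
Since $km\le M\le2km$,
\begin{equation}\label{ratio}
\frac{\psi(M)}{\psi(m)}\ge\frac{\varphi(km)}{2k^{1/q}\varphi(m)} .
\end{equation}
The joint law of the $y_j$ is invariant under changes of sign. Lemma
\ref{cotype} thus gives
$\varphi(km)\gtrsim\EE(\sum\|y_j\|^r)^{1/r}\ge k^{1/r}\varphi(m)$, and so
\begin{equation}\label{bridge}
\psi(M)\gtrsim(m/M)^{1/(42q)}\,\psi(m),\qquad1\le m\le M\le n .
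\end{equation}

Our last tool is a H\"older form of Maurey's inequality \cite{Mau}.

\begin{lemma}\label{conc}
Let $\Omega$ be the set of tuples $((\e_1,i_1),\dots,(\e_\nu,i_\nu))$, where
$\e_t=\pm1$ and the $i_t$ are distinct elements of a fixed finite set. Give
$\Omega$ the uniform probability and the Hamming distance $h$. If
$|F(\omega)-F(\omega')|\le(h(\omega,\omega')/\nu)^{1/q}$ for all
$\omega,\omega'$, then
\[
\PP(|F-\EE F|>2\gamma)\le2\exp(-\gamma^{2q}\nu/8),\qquad\gamma>0 .
\]
\end{lemma}

\begin{proof}
Let $b=\gamma^{1-q}/\nu$ and
$\widetilde F(\omega)=\min_{\omega'}\{F(\omega')+b\,h(\omega,\omega')\}$. This
function is $b$-Lipschitz. Since $t^{1/q}\le\gamma+\gamma^{1-q}t$ for $t\ge0$,
it satisfies $F-\gamma\le\widetilde F\le F$. Reveal the entries of $\omega$ one
at a time. The completions of two possible values of the next entry are matched
by interchanging the two indices involved, and matched tuples differ in at most
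two entries. So the martingale differences of $\widetilde F$ are bounded by
$2b$. Azuma's inequality gives
$\PP(|\widetilde F-\EE\widetilde F|>\gamma)\le2\exp(-\gamma^2/(8\nu b^2))$,
which is the required bound.
\end{proof}

\section{Extremal families}\label{extremal}

Fix a finite dimensional subspace $E\ne\{0\}$ of $\X$, and let $\Gamma=wC_q(E)$.
Operators of rank one show that $\Gamma\ge1$. Also $\Gamma<\infty$, because
$a_k(u)\le\ell(u)$ for all $k$ and $a_k(u)=0$ for $k>\dim E$. Our constants will
not depend on $E$ or $\Gamma$.

\begin{proposition}\label{family}
There are $n\ge1$ and unit vectors $x_1,\dots,x_n\in E$ such that
\begin{enumerate}
\item[(a)] $\|\sum a_ix_i\|\le3|a|_2$ for all $a\in\R^n$;
\item[(b)] $\EE\|\sum_{i=1}^n\e_ix_i\|\lesssim n^{1/q}/\Gamma$;
\item[(c)] $\|\one_{\e A}\|\lesssim|A|^{1/q}\ln(e|A|)$ for all nonempty $A$ and
all signs $\e$.
\end{enumerate}
\end{proposition}

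\subsection{Proof of (a) and (b), and the case $q=2$}
Choose $k$ and an operator $u$ from a Euclidean space into $E$ with $a_k(u)=1$
and $\ell(u)\le2k^{1/q}/\Gamma$. For $j=\lceil k/2\rceil$ we have
$a_j(u)\le\Gamma\ell(u)j^{-1/q}<3$. So $\|u|_F\|\le3$ for some $F$ with
$\codim F<j$.

The norm of $u$ is at least 1 on every subspace of codimension less than $k$.
Hence we can choose, one after another, orthonormal vectors $h_1,\dots,h_n\in F$
with $\|uh_i\|\ge1$, where $n=k-j+1\ge k/2$. The vectors $x_i=uh_i/\|uh_i\|$
satisfy (a), and they satisfy (b) by (B). If $q=2$, then (c) follows from (a)
and the proof is complete.

\subsection{The case $q>2$}\label{qbig}
We pass to a subfamily of the family just constructed. Condition (a) is
inherited, so we have to obtain (c) while keeping (b). Let $N=\lceil\sqrt
n\,\rceil$.

\smallskip\noindent\emph{Step 1: $\psi(N)\lesssim1/\Gamma$.}
We first show that
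\begin{equation}\label{power}
\psi(M)\gtrsim\psi(m)\qquad\text{if }m\le M\le\min\{n,m^{1+1/(2q)}\}.
\end{equation}
For bounded $m$ this is trivial, so let $m$ exceed a large constant. Fix $\pi$,
take the blocks \eqref{blocks}, and put $\tri a=\EE_\e\|\sum a_jy_j\|$. This norm
is invariant under changes of sign, and Lemma \ref{cotype} gives
$\tri a\gtrsim m^{1/(2q)}|a|_\infty$. By (a), the convex function
$\e\mapsto\|\sum a_jy_j\|$ is $3|a|_\infty$-Lipschitz. So (C) yields, when
$\tri a=1$,
\[
\PP_\e\Big(\Big|\,\big\|\textstyle\sum a_jy_j\big\|-1\Big|>\tau/4\Big)
\le C\exp(-c\,m^{1/q}).
\]
The unit sphere of $\tri\cdot$ has a $\tau/4$-net with at most $(12/\tau)^k$
points, and $k\le m^{1/(2q)}$. Hence, for some signs, the deviation is at most
$\tau/4$ on the whole net. By the usual approximation argument the corresponding
$y_j$ model $\tri\cdot$. We apply Lemma \ref{model} and average over $\pi$, and
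obtain $k\varphi(m)\lesssim k^{1-1/q}\varphi(km)$. By \eqref{ratio}, this proves
\eqref{power}.

For large $n$, one goes from $N$ to $n$ by a number of applications of
\eqref{power} that is bounded in terms of $q$. Thus
$\psi(N)\lesssim\psi(n)\lesssim1/\Gamma$. For bounded $n$ the first inequality
is again trivial.

\smallskip\noindent\emph{Step 2: from averages to maxima.}
Let $S$ be a random set containing each $i\le n$ independently with probability
$N/n$. Below, $f$ runs over the unit ball of $E^*$. By (a),
$\sum_i|f(x_i)|\le3\sqrt n$. Symmetrization and the comparison theorem for
Rademacher processes \cite[Lemma 6.3 and Theorem 4.12]{LT} give
\begin{align*}
\EE\max_\e\|\one_{\e S}\|=\EE\sup_f\sum_{i\in S}|f(x_i)|
&\le\frac{3N}{\sqrt n}+2\,\EE\sup_f\Big|\sum_{i\in S}\e_i|f(x_i)|\Big|\\
&\le6+4\,\EE\varphi(|S|).
\end{align*}
Since $\varphi(s)\le(1+s/N)\varphi(N)$, the last expression is at most
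$14\varphi(N)$. By the Paley--Zygmund inequality, $\PP(|S|\ge N/2)\ge1/8$.
Markov's inequality and Step 1 now provide a set $S$ with $|S|\ge N/2$ and
\begin{equation}\label{maxsign}
\Delta:=\max_\e\|\one_{\e S}\|\le140\,\varphi(N)\lesssim|S|^{1/q}/\Gamma .
\end{equation}
By convexity, $\|\one_{\e A}\|\le\Delta$ for all $A\subset S$ and all signs.

\smallskip\noindent\emph{Step 3: removal of the sets that violate (c).}
Call a nonempty set $A\subset S$ \emph{heavy} if
$\|\one_{\e A}\|>U(1+\log_2|A|)|A|^{1/q}$ for some signs, where $U$ is chosen
below. Take a maximal collection of disjoint heavy sets, and let $k_l$ be the
number of its members with $2^l\le|A|<2^{l+1}$. Lemma \ref{equal}, applied to
the corresponding $k_l$ signed sums, and \eqref{maxsign} give
\[
U(1+l)(2^lk_l)^{1/q}\le C\,\Gamma\Delta\le C_1|S|^{1/q},
\]
with $C_1$ independent of $U$. For $U=3C_1$ the collection covers at most
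\[
\sum_{l\ge0}2^{l+1}k_l\le2\cdot3^{-q}|S|\sum_{l\ge0}(1+l)^{-q}\le|S|/2
\]
points. The rest of $S$ has no heavy subset, so the vectors it indexes satisfy
(c). They satisfy (b) by \eqref{maxsign}. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

We keep $E$ and $\Gamma$ as in Section \ref{extremal}. The notation of
\S\ref{random} now refers to the family given by Proposition \ref{family}, so
that $\psi(n)\lesssim1/\Gamma$. Our aim is to bound $\psi(n)$ from below.

\subsection{Estimates for short sums}
The next lemma is a finite random version of the extraction of Schreier
unconditional subsequences from a weakly null sequence; compare \cite{O}.

\begin{lemma}\label{short}
There is $\kappa=\kappa(\la)>0$ such that $\psi(m)\gtrsim1$ whenever
$m\le\max\{1,\kappa\ln n\}$.
\end{lemma}

\begin{proof}
Since $\psi(1)=1$, we may assume $2\le m\le\kappa\ln n$. For each nonempty
$A\subset\{1,\dots,m\}$ choose a set $W_A$ of at most $(3/\tau)^m$ functionals
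of norm one on $E$, depending only on $(\xi_i)_{i\in A}$, such that
\[
\max_{f\in W_A}|f(y)|\ge(1-\tau)\|y\|\qquad
\text{for }y\in\operatorname{span}\{\xi_i\}_{i\in A}.
\]
The norming functionals of a $\tau$-net in the unit sphere of the span will do.

By (a), a functional of norm one exceeds $\tau/m$ in modulus on at most
$9m^2/\tau^2$ of the $x_i$. Condition on $(\e_i,\pi(i))_{i\in A}$ and take a
union bound. The probability that $|f(\xi_j)|>\tau/m$ for some $A$, some
$f\in W_A$ and some $j\in\{1,\dots,m\}\setminus A$ is then at most
\[
\Big(\frac6\tau\Big)^m\frac{9m^3}{\tau^2(n-m)} .
\]
As $n\ge e^{m/\kappa}$, this is at most $1/2$ for a suitable $\kappa$.

Outside this event, every $y=\sum_{i\le m}a_i\xi_i$ satisfies
\[
(1-\tau)\Big\|\sum_{i\in A}a_i\xi_i\Big\|\le\|y\|+\tau|a|_\infty
\qquad\text{for all }A .
\]
Singletons give $(1-2\tau)|a|_\infty\le\|y\|$. Substituting this back, we see
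that $\{\xi_i\}_{i\le m}$ is a normalized system with suppression constant at
most $1/(1-2\tau)=\la$. By \eqref{L}, $\varphi(m)\ge\alpha m^{1/q}/2$.
\end{proof}

\subsection{Estimates for long blocks}
By Proposition \ref{family}(c) and Lemma \ref{equal}, the hypotheses of Lemma
\ref{embed} hold for every $M\le n$, with $U\lesssim\Gamma\ln(eM)$. We may
therefore fix a constant $C_0\ge100/\tau$ such that \eqref{sandwich} holds, for
vectors with at most $M$ nonzero entries, with
\[
\La=\La_M:=C_0\,\Gamma\ln^2(eM).
\]

\begin{proposition}\label{long}
If $\La_M^{20q}\le m\le M\le n$, then $\psi(M)\gtrsim\psi(m)$.
\end{proposition}

\begin{proof}
Write $\La=\La_M$. With the blocks \eqref{blocks}, put
\[
Ya=m^{-1/q}\sum_{j=1}^ka_jy_j,\qquad\tri a=\EE\|Ya\|,\qquad a\in\R^k,
\]
where the expectation is now over both $\e$ and $\pi$. The norm $\tri\cdot$ is
invariant under changes of sign. By \eqref{sandwich},
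\begin{equation}\label{Y}
\|Ya\|\le\La|a|_q\ \text{ for every outcome},\qquad
\La^{-1}|a|_q\le\tri a\le\La|a|_q .
\end{equation}
It is enough to find one outcome for which the vectors $m^{-1/q}y_j$ model
$\tri\cdot$. Indeed, Lemma \ref{model} then gives
$\varphi(km)\gtrsim k^{1/q}\varphi(m)$, and \eqref{ratio} applies.

\smallskip\noindent\emph{Step 1: discretization.}
Let $\theta=\La^{-3}$ and $L=\lfloor\La^5\rfloor$, and call the numbers
$e^{-\theta t}$, $t=0,\dots,L-1$, \emph{levels}. Since $\La\ge100$ and
$\ln(2k)\le\La$, the least level is at most $\theta/k$. Let $\mathcal N$ be the
set of nonzero $b\in\R^k$ with $|b|_q\le1$ whose nonzero entries have levels as
moduli. Given $|a|_q=1$, round the modulus of each entry down to the nearest
level, or to zero if there is none. This produces
\begin{equation}\label{round}
b\in\mathcal N\quad\text{with}\quad|a-b|_q\le2\theta .
\end{equation}

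For $b\in\mathcal N$, let $A_1,\dots,A_p$ be the nonempty sets on which $|b_j|$
equals the distinct levels $c_1,\dots,c_p$. We number them so that their
cardinalities satisfy $s_1\le\dots\le s_p$. Then $p\le L$, and
\begin{equation}\label{coef}
c_t\le s_t^{-1/q}\le s_l^{-1/q}\qquad\text{for }t\ge l .
\end{equation}
Let $J_l=\bigcup_{j\in A_l}I_j$, and let $\cF_l$ be the $\sigma$-algebra
generated by the pairs $(\e_i,\pi(i))$ with $i\in J_1\cup\dots\cup J_l$. The
martingale $Z_l=\EE(\|Yb\|\mid\cF_l)$ starts at $Z_0=\tri b$ and ends at
$Z_p=\|Yb\|$.

\smallskip\noindent\emph{Step 2: one increment.}
Condition on $\cF_{l-1}$. Then $Z_l$ is a function of
$\omega=(\e_i,\pi(i))_{i\in J_l}$, which is uniformly distributed on a set
$\Omega$ as in Lemma \ref{conc}, with $\nu=ms_l$.

Suppose that $\omega$ and $\omega'$ differ in $h$ entries, and let $T$ and $T'$
be the sets of indices that they use. Then $|T'\setminus T|=|T\setminus T'|\le
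h$. Fix a bijection from $T'\setminus T$ onto $T\setminus T'$. In an outcome
extending $\omega$, replace $\omega$ by $\omega'$, and in the remaining
positions replace each index from $T'\setminus T$ by its image. This is a
bijection onto the outcomes extending $\omega'$. It alters at most $2h$
positions, none of them in $J_1\cup\dots\cup J_{l-1}$. By \eqref{coef}, the
coefficients of $Yb$ at these positions have modulus at most $\nu^{-1/q}$. Hence
\eqref{sandwich} gives
\[
|Z_l(\omega)-Z_l(\omega')|\le2\La(2h/\nu)^{1/q}\le3\La(h/\nu)^{1/q}.
\]
We apply Lemma \ref{conc} to $Z_l/(3\La)$ with $\gamma=\La^{-8}$. Since
$m\ge\La^{20q}$,
\begin{equation}\label{increment}
\PP\big(|Z_l-Z_{l-1}|>6\La^{-7}\big)\le2\exp\big(-\La^{-16q}ms_l/8\big)
\le2\exp(-\La^7s_l).
\end{equation}

\smallskip\noindent\emph{Step 3: all increments at once.}
Given $\cF_l$, the joint law of the unrevealed $\xi_i$ is invariant under
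permutations and changes of sign. Thus the random variable $Z_l-Z_{l-1}$ is
determined by the following data: the numbers $l$ and $p$, the list
$(c_t,s_t)_{t\le p}$, and the sets $A_1,\dots,A_l$ with the signs of $b$ on
them. It does not depend on the location of $A_{l+1},\dots,A_p$, nor on the
signs there.

If $s_l=s$, each of $A_1,\dots,A_l$ has at most $s$ elements. So, as $b$ and $l$
vary, the number of different increments with $s_l=s$ is at most
\[
L^2(Lk)^L(2k)^{Ls}\le\exp(4\La^6s).
\]
Since $\sum_{s\ge1}2\exp\big((4\La^6-\La^7)s\big)<1$, it follows from
\eqref{increment} that for some outcome all increments have modulus at most
$6\La^{-7}$. For this outcome $\big|\|Yb\|-\tri b\big|\le6\La^{-2}$ for all
$b\in\mathcal N$. By \eqref{Y} and \eqref{round}, every $a$ with $|a|_q=1$ then
satisfies
\[
\big|\|Ya\|-\tri a\big|\le6\La^{-2}+4\theta\La=10\La^{-2}
\le10\La^{-1}\tri a\le\tau\tri a .\qedhere
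\]
\end{proof}

\subsection{Proof of (iii)$\Rightarrow$(i)}\label{conclusion}
Define $n\ge n_1\ge n_2\ge n_3$ by
\[
n_1=\min\{n,\lceil\La_n^{20q}\rceil\},\qquad
n_2=\min\{n_1,\lceil\La_{n_1}^{20q}\rceil\},\qquad n_3=\min\{n_2,m_0\},
\]
where $m_0=\max\{1,\lfloor\kappa\ln n\rfloor\}\gtrsim\ln(en)$. Proposition
\ref{long} gives $\psi(n)\gtrsim\psi(n_1)\gtrsim\psi(n_2)$, each step being
trivial if the two lengths coincide. Lemma \ref{short} gives
$\psi(n_3)\gtrsim1$.

Now $\ln(en_1)\lesssim\ln(e\Gamma)+\ln\ln(en)$, and therefore
\[
n_2\lesssim\Gamma^{20q}\big(\ln(e\Gamma)+\ln\ln(en)\big)^{40q}
\lesssim\Gamma^{21q}\ln(en).
\]
It follows that $n_2/n_3\lesssim\Gamma^{21q}$, a bound which does not involve
$n$. By \eqref{bridge} and Proposition \ref{family}(b),
\[
\Gamma^{-1}\gtrsim\psi(n)\gtrsim\psi(n_2)
\gtrsim(n_3/n_2)^{1/(42q)}\psi(n_3)\gtrsim\Gamma^{-1/2}.
\]
Hence $wC_q(E)=\Gamma\lesssim1$. Every operator $u:\ell_2^n\to\X$ has finite
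dimensional range, so $wC_q(\X)\lesssim1$.

\subsection{The remaining implications}
The implication (ii)$\Rightarrow$(iii) is trivial. For (i)$\Rightarrow$(ii) we
include the standard argument. Let $\{x_j\}_{j=1}^N$ be a normalized system with
suppression constant at most $\la$, and put $ue_j=x_j$. Then
$\|ua\|\ge|a|_\infty/\la$.

If $Q$ is an orthogonal projection of rank at least $N/2$, some $a=Qe_j$ has
$a_j=|a|_2^2\ge1/2$, and so $|a|_\infty\ge|a|_2/\sqrt2$. Thus
$a_{\lceil N/2\rceil}(u)\ge1/(\sqrt2\la)$, and
\[
N^{1/q}\le2\la\,wC_q(\X)\,\ell(u).
\]
This excludes uniform copies of $\ell_\infty^N$, for which
$\ell(u)=O(\sqrt{\ln N})$. By (A), $\X$ has finite cotype. Then (B) gives
$\ell(u)\le C_\X\,\EE\|\sum\e_jx_j\|\le2\la C_\X\|\sum x_j\|$, and (ii) follows.
\qed

\section{Corollaries in special cases}\label{cors}

\subsection{Finite dimensional spaces}
The bound in Theorem \ref{main} does not depend on the space. This lets us
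replace cotype by democracy in the theorem of Figiel, Lindenstrauss and Milman
\cite{FLM} on Euclidean sections.

\begin{corollary}
Given $2\le q<\infty$, $\la>1$ and $\alpha>0$, there is $c>0$ such that every
$n$-dimensional normed space contains one of the following:
\begin{enumerate}
\item[(i)] a $2$-Euclidean subspace of dimension at least $c\,n^{2/q}$;
\item[(ii)] a normalized system $\cB=\{x_j\}_{j=1}^N$ with $K(\cB)\le\la$ and
$\|\sum x_j\|<\alpha N^{1/q}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (ii) fails, Theorem \ref{main} bounds the weak cotype $q$ constant. Let $u$
map the ball of $\ell_2^n$ onto the ellipsoid of maximal volume in the unit
ball. Then $\|u\|=1$, and $a_{\lceil n/2\rceil}(u)\ge1/2$ by the
Dvoretzky--Rogers lemma. Hence $\ell(u)\gtrsim n^{1/q}$. Milman's form of
Dvoretzky's theorem \cite{FLM} gives a 2-Euclidean subspace of dimension at
least an absolute multiple of $\ell(u)^2$.
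\end{proof}

\subsection{Weak type 2 and weak Hilbert spaces}
In this subsection $\X$ is infinite dimensional. We do not assert that upper (H)
by itself implies weak type 2. Theorem \ref{main} gives that conclusion under
either of two additional conditions.

\begin{corollary}\label{type}
\textup{(i)} $\X$ has weak type $2$ if and only if $\X$ has upper (H) and $\X^*$
has lower (H).

\textup{(ii)} If $D_\la(N)\le C\la\sqrt N$ for some $C$ and all $\la$ and $N$,
then $\X$ has weak type $2$.
\end{corollary}

\begin{proof}
(i) Necessity follows from the known implications recalled in the introduction.
Conversely, upper (H) excludes uniform copies of $\ell_1^N$, and $\X^*$ has weak
cotype 2 by Theorem \ref{main}.

(ii) Since $\X$ has upper (H), it suffices to check \eqref{L} in $\X^*$ with
$q=\la=2$. Let $\{f_j\}_{j=1}^N$ be a normalized system in $\X^*$ with
suppression constant at most 2. Then
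$\Delta:=\max_\e\|\sum\e_jf_j\|\le4\|\sum f_j\|$.

The span of the $f_j$ is the dual of $\X/\bigcap\ker f_j$, so there are
$x_j\in\X$ with $f_i(x_j)=\delta_{ij}$ and $\|x_j\|\le3$. Take a unit vector
$v\in\bigcap\ker f_j$ and put $z_j=x_j+6v$. Then
\[
|a|_1/\Delta\le\Big\|\sum a_jz_j\Big\|\le9|a|_1,
\]
so $\{z_j\}$ has suppression constant at most $9\Delta$. A norming functional of
$v$ is at least $1/3$ on each $z_j/\|z_j\|$. Hence
$N/3\le D_{9\Delta}(N)\le9C\Delta\sqrt N$, and $\|\sum f_j\|\ge\sqrt N/(108C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wH}]
Weak Hilbert spaces have (H), and their duals are weak Hilbert \cite{P1}. So (i)
implies (ii). Under (ii), $\X$ has weak cotype 2 by Theorem \ref{main} and weak
type 2 by Corollary \ref{type}(i). This gives (i).

Property (H) bounds the democracy constant of a normalized system in terms of
its suppression constant. By the theorem of Konyagin and Temlyakov \cite{KT},
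these two constants control $\mathbf L(\cB)$. So (ii) implies (iii).

Finally assume (iii), and let $\{x_j\}_{j=1}^N$ be a normalized system in $\X$
with suppression constant at most $\la$. Choose a subspace $Z$ of finite
codimension such that $\|x\|\le2\|x+z\|$ for $x\in\operatorname{span}\{x_j\}$
and $z\in Z$. By Dvoretzky's theorem there are unit vectors $z_1,\dots,z_N\in Z$
with $|a|_2/2\le\|\sum a_jz_j\|\le2|a|_2$. The union $\cB$ of the two systems
has $K(\cB)\le2\la+12$. Both $\sum x_j$ and $\sum z_j$ are greedy approximations
of order $N$ to their sum, so their norms differ by a factor of at most
$\mathbf L(\cB)$. Thus $\X$ has (H). The same argument applies to $\X^*$.
\end{proof}

\begin{corollary}
Let $\X$ have property (H). Then the finite dimensional subspaces of $\X$ have
uniformly bounded volume ratios. If in addition $\X$ has type $2$, or is
isomorphic to its dual, then $\X$ is a weak Hilbert space.
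\end{corollary}

\begin{proof}
By Theorem \ref{main}, $\X$ has weak cotype 2, and \cite{MiP} gives the first
assertion. Type 2 implies weak type 2. The last case follows from Theorem
\ref{wH}, since (H) is invariant under isomorphisms.
\end{proof}

Our argument leaves the following points undecided.

\smallskip\noindent\textbf{Question 1.} Is it enough in Theorem \ref{main} to
test symmetric systems? The blocks in Proposition \ref{long} are almost
symmetric, but the systems in Lemma \ref{short} need not be.

\smallskip\noindent\textbf{Question 2.} Let $q>2$, and suppose that
$\|\sum a_jx_j\|\ge\alpha|a|_q$ for all normalized systems with suppression
constant at most 2. Must $\X$ have cotype $q$?

\section{Examples}\label{examples}

Two classical spaces show why Theorem \ref{main} takes the form it does.

\subsection{Example 1: sums of the spaces $\ell_p^n$}
Let $\X=(\bigoplus_k\ell_{p_k}^{n_k})_{\ell_2}$, where $p_k\downarrow2$ and
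$n_k^{1/2-1/p_k}\to\infty$. This space has cotype $r$ for every $r>2$. So for no
fixed $s>2$ does it contain $\ell_s^N$ uniformly. However,
$d_1(n_k)\le n_k^{1/p_k}=o(\sqrt{n_k})$, and $\X$ fails weak cotype 2. The
obstructions of the Maurey--Pisier theorem are therefore not sufficient at the
endpoint.

\subsection{Example 2: the convexified Tsirelson space}
The 2-convexification of Tsirelson's space is a weak Hilbert space of type 2
which is not isomorphic to a Hilbert space \cite[Chapter 13]{P2}. It has
property (H), and by Kwapie\'n's theorem it fails cotype 2. Hence weak cotype
cannot be replaced by cotype in Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AM}
\textsc{D. Amir, V.D. Milman}, \emph{Unconditional and symmetric sets in
$n$-dimensional normed spaces}, Israel J. Math. 37 (1980), 3--20.

\bibitem{BBGHO}
\textsc{P.M. Bern\'a, O. Blasco, G. Garrig\'os, E. Hern\'andez, T. Oikhberg},
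\emph{Embeddings and Lebesgue-type inequalities for the greedy algorithm in
Banach spaces}, Constr. Approx. 48 (2018), 415--451.

\bibitem{CN}
\textsc{P.G. Casazza, N.J. Nielsen}, \emph{A Banach space with a symmetric basis
which is of weak cotype 2 but not of cotype 2}, Studia Math. 157 (2003), 1--16.
Numbering as in arXiv:math/0102212.

\bibitem{FLM}
\textsc{T. Figiel, J. Lindenstrauss, V.D. Milman}, \emph{The dimension of almost
spherical sections of convex bodies}, Acta Math. 139 (1977), 53--94.

\bibitem{GZ}
\textsc{E. Gin\'e, J. Zinn}, \emph{Some limit theorems for empirical processes},
Ann. Probab. 12 (1984), 929--989.

\bibitem{G}
\textsc{W.T. Gowers}, \emph{Symmetric block bases in finite-dimensional normed
spaces}, Israel J. Math. 68 (1989), 193--219.

\bibitem{J}
\textsc{M. Junge}, \emph{Cotype and summing properties in Banach spaces}, arXiv
preprint, 1993.

\bibitem{KT}
\textsc{S.V. Konyagin, V.N. Temlyakov}, \emph{A remark on greedy approximation
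in Banach spaces}, East J. Approx. 5 (1999), 365--379.

\bibitem{LT}
\textsc{M. Ledoux, M. Talagrand}, \emph{Probability in Banach spaces}, Springer,
1991.

\bibitem{Mas}
\textsc{V. Mascioni}, \emph{On weak cotype and weak type in Banach spaces}, Note
Mat. 8 (1988), 67--110.

\bibitem{Mau}
\textsc{B. Maurey}, \emph{Construction de suites sym\'etriques}, C. R. Acad.
Sci. Paris 288 (1979), A679--A681.

\bibitem{MaP}
\textsc{B. Maurey, G. Pisier}, \emph{S\'eries de variables al\'eatoires
vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de
Banach}, Studia Math. 58 (1976), 45--90.

\bibitem{MiP}
\textsc{V.D. Milman, G. Pisier}, \emph{Banach spaces with a weak cotype 2
property}, Israel J. Math. 54 (1986), 139--158.

\bibitem{NT}
\textsc{N.J. Nielsen, N. Tomczak-Jaegermann}, \emph{Banach lattices with
property (H) and weak Hilbert spaces}, Illinois J. Math. 36 (1992), 345--371.

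\bibitem{O}
\textsc{E. Odell}, \emph{On Schreier unconditional sequences}, Contemp. Math.
144 (1993), 197--201.

\bibitem{P1}
\textsc{G. Pisier}, \emph{Weak Hilbert spaces}, Proc. London Math. Soc. (3) 56
(1988), 547--579.

\bibitem{P2}
\textsc{G. Pisier}, \emph{The volume of convex bodies and Banach space
geometry}, Cambridge University Press, 1989.

\bibitem{T1}
\textsc{M. Talagrand}, \emph{An isoperimetric theorem on the cube and the
Kintchine--Kahane inequalities}, Proc. Amer. Math. Soc. 104 (1988), 905--909.

\bibitem{T2}
\textsc{M. Talagrand}, \emph{Cotype and $(q,1)$-summing norm in a Banach space},
Invent. Math. 110 (1992), 545--556.

\end{thebibliography}

\end{document}
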